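\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\ls}{\lesssim}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathscr B}
\newcommand{\M}{\mathcal M}
\newcommand{\Sol}{\mathcal S}
\newcommand{\nn}{\mathbf n}
\newcommand{\T}[1]{\ensuremath{(\mathrm T_{#1})}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Weighted regularity of Green operators]{Necessary and sufficient conditions for weighted regularity of Green operators on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

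\begin{document}

\begin{abstract}
Let $\Om$ be a bounded Lipschitz domain or the region above a Lipschitz graph. We determine all Muckenhoupt weights for which the Hessian of the Dirichlet Green operator is bounded between weighted Hardy spaces $(0<p\le1)$ or on weighted Lebesgue spaces $(1<p<\infty)$. The criterion is a Carleson condition on the Hessian of a single positive harmonic function. For the Neumann problem we give a testing condition which is necessary and sufficient when $p\le 1$, and which determines the admissible $p>1$ up to the endpoint. For both problems the Hardy space estimate holds for $w\in RH_{(2/p)'}$ on convex domains and, when $p<1$, for $w\in RH_{(1/p)'}$ on all Lipschitz domains. Both exponents are sharp. These results improve theorems of Bui and Duong.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $\Om\subset\Rn$ be a bounded Lipschitz domain or a \emph{graph domain}, that is, the region above the graph of a Lipschitz function. We study the Dirichlet problem
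\[
-\Delta u=f\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\]
and the Neumann problem
\[
-\Delta u=f\ \text{ in }\Om,\qquad \partial_\nn u=0\ \text{ on }\partial\Om,
\]
where $\nn$ is the outer unit normal. Let $L_D$ and $L_N$ be the nonnegative self-adjoint operators given by the form $\int_\Om\nabla u\cdot\nabla\psi$ on $V=W^{1,2}_0(\Om)$ and on $V=W^{1,2}(\Om)$. The corresponding Green operators are $\G_D$ and $\G_N$. We write $L$ and $\G$ in statements that apply to both problems.

The main facts about $\nabla^2\G$ on $L^p(\Om)$, $1<p<\infty$, are the following.
\begin{enumerate}[(i)]
\item On convex domains it is bounded for $1<p\le2$; see \cite{Ka,A,F} for $\G_D$ and \cite{AJ} for $\G_N$. Fromm and Jerison \cite{FJ} proved estimates of higher order for $\G_D$.
\item Boundedness can fail for $p>2$ on convex domains, and for every $p$ on Lipschitz domains; see \cite{AJ,JK2}.
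\item Maz'ya and Shaposhnikova \cite{MS} gave sufficient conditions in which the boundary is required to have a small Sobolev multiplier norm.
\end{enumerate}
For $0<p\le1$, and for weighted estimates, the picture is as follows.
\begin{enumerate}[(i)]
\item Hardy space estimates on smooth domains are proved in \cite{CKS,CDS}. Mayboroda and Mitrea \cite{MM} treated bounded Lipschitz domains for $p<1$ close to $1$.
\item Convex and semiconvex domains were studied in \cite{DHMMY} by means of Hardy spaces associated with $L$, and weights were introduced in \cite{CCYY}.
\item The closest work is that of Bui and Duong \cite[Theorems 1.5 and 1.7]{BD}. They consider convex domains, and also bounded semiconvex domains for $\G_D$. They prove boundedness on $L^p_w$ for $1<p<2$ and $w\in A_p\cap RH_{(2/p)'}$, weak type $(1,1)$ for $w\in A_1\cap RH_2$, and boundedness from $H^p_{L,w}$ to $H^p_{Mi,w}$ for $0<p\le1$ and
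\begin{equation}\label{BDclass}
w\in\bigcup_{1<r<2}A_r\cap RH_{(2/r)'}\subset A_2\cap RH_2 .
\end{equation}
\end{enumerate}
The three problems in the introduction of \cite{BD} lead to the following questions.

\smallskip
\noindent\textbf{Problem 1.} Given $\Om$ and $p$, exactly which weights are admissible?

\noindent\textbf{Problem 2.} How far can the classes above be enlarged on convex domains?

\noindent\textbf{Problem 3.} Does the Hardy space estimate hold for small $p$ without any convexity, on bounded and on unbounded domains?
\smallskip

To state our answers we need some definitions. The Muckenhoupt classes $A_p$ and the reverse H\"older classes $RH_s$ are always taken on $\Rn$. Put $\delta(x)=\dist(x,\partial\Om)$, and fix a radial function $0\le\phi\in C_c^\infty(B(0,1))$ with integral $1$. For $0<p\le1$ and $w\in A_\infty$, the Hardy space associated with $L$ and the Hardy space of Miyachi \cite{Mi} have the quasi-norms
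\[
\|f\|_{H^p_{L,w}}=\Big\|\sup_{0<\sqrt t<\operatorname{diam}\Om}|e^{-tL}f|\Big\|_{L^p_w(\Om)},\qquad
\|g\|_{H^p_{Mi,w}}=\|g^+\|_{L^p_w(\Om)},
\]
where $g^+(x)=\sup_{0<t<\delta(x)/2}|\phi_t*g(x)|$. We say that $\nabla^2\G$ is \emph{bounded from $X$ to $Y$} if
\[
\|\nabla^2u\|_Y\le C\|Lu\|_X\qquad\text{for all $u\in\mathcal D(L)$ with $Lu\in X$.}
\]
In the strong type statements below these data are dense in $X$ (in its mean zero part, for the Neumann problem on a bounded domain), so the operator extends by continuity.

\begin{defn}
Let $\ell_0=\infty$ for a graph domain, and let $\ell_0$ be a sufficiently small power of $2$ for a bounded domain. The family $\B$ of \emph{boundary cubes} consists of the dyadic cubes $R$ with
\[
R\cap\Om\neq\emptyset,\qquad \dist(R,\partial\Om)\le\ell(R)\le\ell_0 .
\]
For $R\in\B$ choose $\xi_R\in\partial\Om$ with $\dist(\xi_R,R)\le\ell(R)$, and put $B_R=B(\xi_R,100\sqrt n\,\ell(R))$.
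\end{defn}

For a graph domain, let $h$ be a positive harmonic function vanishing on $\partial\Om$. For a bounded domain, let $h$ be the Dirichlet Green function with a fixed pole. In that case $\ell_0$ is chosen so that the fixed dilates of $B_R$ used below lie in a coordinate cylinder and avoid the pole. Given $p$ and $w$, set
\[
h_R=\sup_{B_R\cap\Om}h,\qquad \nu(E)=\int_{E\cap\Om}|\nabla^2h|^pw\,dx,\qquad
m(R)=\Big(\frac{\ell(R)^2}{h_R}\Big)^p\frac{\nu(R)}{w(R)} .
\]
Our first theorem solves Problem 1 for the Dirichlet problem.

\begin{thm}\label{thmD}
Let $\Om$ be a bounded Lipschitz domain or a graph domain.
\begin{enumerate}[\rm(i)]
\item Let $0<p\le1$ and $w\in A_\infty$. Then $\nabla^2\G_D$ is bounded from $H^p_{L_D,w}$ to $H^p_{Mi,w}$ if and only if $\sup_{R\in\B}m(R)<\infty$.
\item Let $1<p<\infty$ and $w\in A_p$. Then $\nabla^2\G_D$ is bounded on $L^p_w(\Om)$ if and only if there is $C$ such that
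\begin{equation}\label{tree}
\sum_{Q\in\B,\ Q\subset R}m(Q)^{\frac1{p-1}}\,\nu(Q)\le C\,\nu(R)<\infty\qquad\text{for all }R\in\B .
\end{equation}
\end{enumerate}
\end{thm}

For the Neumann problem we test on all local solutions. For a ball $B$, let $\Sol(B)$ consist of the $v\in W^{1,2}(B\cap\Om)$ such that $\int\nabla v\cdot\nabla\psi=0$ whenever $\psi\in V$ vanishes outside a compact subset of $B$. In the Dirichlet case we also require $v=0$ on $B\cap\partial\Om$. Write $\|v\|_R=\ell(R)^{-2}\|v\|_{L^\infty(B_R\cap\Om)}$, and consider the condition
\begin{equation}\tag{$\mathrm T_p$}
\int_{R\cap\Om}|\nabla^2v|^pw\,dx\le C\|v\|_R^p\,w(R)\qquad\text{for all }R\in\B,\ v\in\Sol(B_R).
\end{equation}

\begin{thm}\label{thmT}
Let $\Om$ be a bounded Lipschitz domain or a graph domain. The following hold for both problems.
\begin{enumerate}[\rm(i)]
\item Let $0<p\le1$ and $w\in A_\infty$. Then $\nabla^2\G$ is bounded from $H^p_{L,w}$ to $H^p_{Mi,w}$ if and only if \T{p} holds.
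\item Let $1<p<\infty$ and $w\in A_p$. For boundedness of $\nabla^2\G$ on $L^p_w(\Om)$, condition \T{p} is necessary, and \T{q} for some $q>p$ is sufficient.
\item If $w\in A_1$ and \T{q} holds for some $q>1$, then $\nabla^2\G$ is bounded from $L^1_w(\Om)$ to $L^{1,\infty}_w(\Om)$.
\end{enumerate}
\end{thm}

\begin{rem}
Condition \T{p} does not self-improve. A convex planar domain with a sequence of corners whose angles tend to $\pi$ satisfies \T{2} with $w=1$, but satisfies no \T{q} with $q>2$. This is why Theorem \ref{thmD}(ii) needs a separate argument. We do not obtain its Neumann analogue: for given $\Om$ and $w$, the single exponent $p=\sup\{q:\T{q}\text{ holds}\}$ is left undecided for $\G_N$ when it exceeds $1$.
\end{rem}

We turn to Problem 2. A bounded Lipschitz domain is \emph{semiconvex} if its local graph functions become convex after adding $C|x'|^2$.

\begin{thm}\label{thmC}
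Let $\Om$ be a bounded convex domain or a convex graph domain. For the Dirichlet problem, $\Om$ may also be bounded and semiconvex. Let $0<p<2$, and let $w\in A_\infty$ satisfy one of the following conditions.
\begin{enumerate}[\rm(a)]
\item $w\in RH_{(2/p)'}$.
\item $w(Q)\le C(\ell(Q)/\ell(R))^d\,w(R)$ for all cubes $Q\subset R$, where $d\ge n-1$ if $p<1$, and $d>n-2+p$ if $p\ge1$.
\item $w=\dist(\cdot,\Pi)^{-\theta}$, where $\Pi$ is an affine subspace of codimension $k$, $0\le\theta<k$ and $\theta<\max\{k,2\}-p$.
\end{enumerate}
Then $\nabla^2\G$ is bounded
\begin{enumerate}[\rm(i)]
\item from $H^p_{L,w}$ to $H^p_{Mi,w}$ if $p\le1$;
\item on $L^p_w(\Om)$ if $p>1$ and $w\in A_p$;
\item from $L^1_w(\Om)$ to $L^{1,\infty}_w(\Om)$ if $p=1$ and $w\in A_1$.
\end{enumerate}
For both problems, {\rm(i)} and {\rm(ii)} become false if the exponent in {\rm(a)} is lowered, if $p\ge1$ and $d<n-2+p$ in {\rm(b)}, or if $\max\{k,2\}-p<\theta<k$ in {\rm(c)}.
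\end{thm}

\begin{rem}
(a) Condition (a) already gives the three estimates of \cite{BD} quoted above. For $p\le1$ it removes the $A_r$ hypothesis from \eqref{BDclass} and lowers the reverse H\"older exponent to its optimal value.

(b) Conditions (b) and (c) go beyond the reverse H\"older scale, also for $p>1$. For $w=|x|^{-\theta}$ and $p\le1$, the range $-n<\theta<n/2$ given by \eqref{BDclass} becomes $-\infty<\theta<n-p$. For $1<p<2$, the restriction $\theta<n-np/2$ becomes $\theta<n-p$. For $k=1$, the threshold $2-p$ agrees with the one in the fractional estimates of \cite{FJ} for $\G_D$.

(c) All three cases follow from one Carleson condition on the oscillation of the normal, Proposition \ref{propC}. On a half-space that condition is trivially true for all $p$ and $w$.
\end{rem}

Our last theorem answers Problem 3.

\begin{thm}\label{thmL}
Let $\Om$ be a bounded Lipschitz domain or a graph domain, let $0<p<1$, and let $w\in RH_{(1/p)'}$. Then, for both problems, $\nabla^2\G$ is bounded from $H^p_{L,w}$ to $H^p_{Mi,w}$. The exponent $(1/p)'$ cannot be lowered.
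\end{thm}

\begin{rem}
In particular, the unweighted estimate holds on every such domain for all $0<p<1$. At $p=1$ it fails for $\G_D$, by the example in \cite{JK2} of a $C^1$ domain and smooth data with $\nabla^2u\notin L^1$.
\end{rem}

Our method is to write $u$ as a telescoping sum of local solutions indexed by $\B$. These cubes form a sparse family, so no cancellation between scales is needed, and we use no $L^2$ bound for $\nabla^2\G$. For the Dirichlet problem we then show that $\nabla^2u$ equals $(u/h)\nabla^2h$ up to a controlled error.

Several ideas come from earlier work. Testing on local solutions follows Shen \cite{Sh}, and Lemma \ref{lemsum} is a standard argument for sparse operators (see \cite{Le}). Condition \eqref{tree} is a form of the tree condition of Arcozzi, Rochberg and Sawyer \cite{ARS}. Prats and Tolsa \cite{PT} used that condition in a theorem of the same flavour for truncated convolution operators on $W^{1,p}(\Om)$. Lemma \ref{lemflat} is in the spirit of the higher order boundary Harnack inequality of De Silva and Savin \cite{DS}, and the domain variation in Proposition \ref{propL} is in the spirit of Savar\'e \cite{Sa}.

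Section 2 contains the decomposition and the proof of Theorem \ref{thmT}. The other theorems are proved in Section 3.

\medskip
\noindent\textbf{Notation.} Implicit constants may depend on $\Om$, $w$ and the exponents. Functions on $\Om$ are extended by zero. We denote by $\M$ the uncentred maximal operator and by $\Gamma$ the fundamental solution of $-\Delta$. We write $Tf=\nabla^2\Gamma*f$, and $T_*$ for the maximal truncation of $T$.

\section{Weighted Hardy spaces and a testing criterion}

\subsection{Preliminaries}
We use the following standard facts about $w\in A_\infty$; see \cite{GR}. There are $n_w,\kappa>0$ such that $w(\lambda B)\ls\lambda^{n_w}w(B)$ for $\lambda\ge1$, and $w(E)/w(Q)\ls(|E|/|Q|)^\kappa$ for $E\subset Q$. We have $w\in A_s$ for large $s$, and $w\in RH_s$ implies $w\in RH_{s+\varepsilon}$ for some $\varepsilon>0$. The operators $\M$, $T$ and $T_*$ are bounded on $L^s_w$ for $w\in A_s$, $s>1$, and are of weak type $(1,1)$ for $w\in A_1$.

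The heat kernel of $L$ is nonnegative and has Gaussian upper bounds; see \cite{Da}. Let $\Psi(z)=\int\psi(s)\cos(sz)\,ds$ with $\psi\in C_c^\infty(-1,1)$ even. By finite speed of propagation \cite[Lemma 3.5]{HLMMY}, the operator $(t^2L)^k\Psi(t\sqrt L)$ enlarges supports by at most $t$, and it is bounded on $L^\infty$ uniformly in $t$. We fix one such function $\Phi$ with $\Phi(0)=1$. An integration by parts shows that $\Phi'(z)/z$ is of the same form.

Let $0<p\le1$, and let $B$ be a ball of radius $r\le\operatorname{diam}\Om$ centred in $\Om$. Then $w(B)\sim w(B\cap\Om)$. An \emph{atom} is a function $a=L^Mb$ such that, for $0\le k\le M$, the function $L^kb$ is supported in $B$ and
\[
\|L^kb\|_\infty\le r^{2(M-k)}w(B)^{-1/p}.
\]
If $\Om$ is bounded, any $a$ with $\|a\|_\infty\le w(\Om)^{-1/p}$ is called an \emph{exceptional atom}. The next result is \cite[Theorem 2.4]{BD}; see also \cite{YY}.

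\begin{thm}\label{atomic}
Let $0<p\le1$ and $w\in A_\infty$, and let $M$ be large enough. Atoms have uniformly bounded quasi-norms in $H^p_{L,w}$. Every $f\in L^2\cap H^p_{L,w}$ is a sum $\sum\lambda_ja_j$ of multiples of atoms and exceptional atoms, convergent in $L^2$, with $\sum|\lambda_j|^p\ls\|f\|_{H^p_{L,w}}^p$.
\end{thm}

We fix such an $M$ with $M\ge2$ and $2Mp\ge n_w$.

Let $\B_j(R)$ be the set of $Q\in\B$ with $Q\subset R$ and $\ell(Q)=2^{-j}\ell(R)$. Then
\begin{equation}\label{nest}
R\subset\tfrac1{50}B_R,\qquad B_Q\subset(\tfrac1{25}+2^{-j})B_R\quad\text{for }Q\in\B_j(R).
\end{equation}
Since $\partial\Om$ is Lipschitz,
\begin{equation}\label{thin}
\sum_{Q\in\B_j(R)}|Q|\ls2^{-j}|R|,\qquad \sum_{Q\in\B_j(R)}w(Q)\ls2^{-j\kappa}w(R).
\end{equation}
If $R\in\B$ and $\ell(R)<\ell_0$, then its parent $\hat R$ is in $\B$. Let $W_Q$ be the set of $x\in\Om$ for which $Q$ is the smallest cube of $\B$ containing $x$. For $x\in W_Q$ we have
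\begin{equation}\label{whit}
\tfrac12\ell(Q)<\delta(x)\le2\sqrt n\,\ell(Q),\qquad B(x,\delta(x))\subset B_Q\cap\Om .
\end{equation}
The sets $W_Q$ partition $\Om\setminus\Om_0$. Here $\Om_0$ is empty for a graph domain, and $\Om_0\subset\{\delta>\ell_0\}$ for a bounded domain.

For each $R\in\B$ choose a ball $U_R$ of radius $c\,\ell(R)$ with $2U_R\subset\frac12B_R\cap\Om$. These balls have bounded overlap, because $\delta\sim\ell(R)$ on $U_R$. Also $w(U_R)\sim w(R)$. Hence, for $F\ge0$,
\begin{equation}\label{sparse}
\sum_{R\in\B}w(R)\inf_{B_R}F\ls\int_\Om Fw\,dx .
\end{equation}
In particular, the sum of $w(R)$ over the boundary cubes contained in a ball $B$ is $\ls w(B)$.

\begin{lem}\label{lemsum}
Let $1<p<q$ or $0<p=q\le1$. Suppose that $K_R\ge0$ is supported in $R$ and that $\int K_R^qw\le w(R)$. Then, for $\lambda_R\ge0$,
\[
\int\Big(\sum_{R\in\B}\lambda_RK_R\Big)^pw\,dx\ls\sum_{R\in\B}\lambda_R^p\,w(R).
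\]
\end{lem}

\begin{proof}
For $p\le1$ this follows from subadditivity. For $p>1$, let $g\ge0$ have norm $1$ in $L^{p'}_w(\Rn)$. Put $F=(\M_w(g^{q'}))^{1/q'}$, where $\M_w$ is the maximal operator for the doubling measure $w\,dx$. Since $q'<p'$, we have $\|F\|_{L^{p'}_w}\ls1$. H\"older's inequality gives $\int K_Rgw\ls w(R)\inf_{B_R}F$. Now apply H\"older's inequality to the sum over $R$, and use \eqref{sparse} for $F^{p'}$.
\end{proof}

\subsection{A decomposition into local solutions}
Let $V_R$ be the closure of the set of $\psi\in V$ that vanish outside a compact subset of $2B_R$. Define $G_Rf\in V_R$ by
\[
\int\nabla G_Rf\cdot\nabla\psi=\int f\psi\qquad\text{for all }\psi\in V_R.
\]
The scale-invariant Sobolev inequality holds on $V_R$. The De Giorgi--Moser estimates \cite[Chapter 8]{GT} and duality therefore give
\begin{equation}\label{GR}
\|G_Rf\|_{s}\ls\ell(R)^2\|f\|_{L^s(2B_R)},\qquad s=1,\infty.
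\end{equation}
They also give $\|v\|_{L^\infty(B_R)}\ls\fint_{2B_R}|v|$ for $v\in\Sol(2B_R)$. On a bounded domain we have in the same way $\|u\|_1\ls\|Lu\|_1$. Here and below $u$ is normalised to have mean zero in the bounded Neumann case.

Let $u\in\mathcal D(L)$ and $f=Lu$. Put
\[
u_R=G_Rf,\qquad v_R=u_{\hat R}-u_R,\qquad F_R=\inf_{B_R}\M f,
\]
with the convention $u_{\hat R}=u$ if $\ell(R)=\ell_0$.

\begin{lem}\label{lemdec}
We have $v_R\in\Sol(2B_R)$ and $\|v_R\|_R\ls F_R$. Almost everywhere on $W_Q$,
\begin{equation}\label{dec}
\nabla^2u=\nabla^2u_Q+\sum_{R\in\B,\ R\supset Q}\nabla^2v_R .
\end{equation}
In the Dirichlet case the same identity holds without $\nabla^2$. Moreover, almost everywhere on $W_Q$,
\begin{align}
\ell(Q)^{-2}|u_Q|+|\nabla^2u_Q|&\ls|Tf|+T_*f+\M f,\label{loc1}\\
(\nabla^2u_Q)^+&\ls\M T(f\chi_{B_Q})+\M f.\label{loc2}
\end{align}
On $\Om_0$ we have $|\nabla^2u|\ls|Tf|+\M f$ and $(\nabla^2u)^+\ls\M Tf+\M f$.
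\end{lem}

\begin{proof}
The first assertion follows from $V_R\subset V_{\hat R}$ and the estimates just listed.

The sum in \eqref{dec} telescopes, and it is finite if $\Om$ is bounded. For a graph domain, $u_R$ is the projection of $u$ onto $V_R$ for the Dirichlet form. As $R\supset Q$ grows, the spaces $V_R$ increase to a dense subspace of $V$. Hence $\nabla(u-u_R)\to0$ in $L^2$. Since $u-u_R$ is harmonic in $2B_R\cap\Om$, its Hessian tends to zero locally uniformly. In the Dirichlet case so does $u-u_R$ itself, by the Poincar\'e inequality.

Next write $u_Q=\Gamma*(f\chi_{B_Q})+g$ in $B_Q\cap\Om$. If $n=2$, we normalise $\Gamma$ to vanish at radius $\ell(Q)$. The function $g$ is harmonic, and $\fint_{B_Q}|g|\chi_\Om\ls\ell(Q)^2F_Q$ by \eqref{GR}. By \eqref{whit},
\[
\ell(Q)^{-2}|g|+|\nabla^2g|\ls F_Q\qquad\text{on }W_Q.
\]
On $Q$ we also have $|\Gamma*(f\chi_{B_Q})|\ls\ell(Q)^2\M f$ and $|T(f\chi_{B_Q})|\ls|Tf|+T_*f+\M f$. This proves \eqref{loc1}. Since $\phi$ is radial, $(\nabla^2g)^+=|\nabla^2g|$ on $W_Q$, which gives \eqref{loc2}. On $\Om_0$, apply the same argument to $u-\Gamma*f$.
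\end{proof}

\subsection{Proof of Theorem \ref{thmT}}
We divide the proof into four steps.

\smallskip
\textbf{Step 1: necessity in (i) and (ii).} Let $v\in\Sol(B_R)$ with $\|v\|_R\le1$, and write $\ell=\ell(R)$. Take $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$ and $\eta=1$ on $\frac12B_R$. Define
\[
g_0=\eta v,\qquad g_k=G_Rg_{k-1},\qquad b=\Phi(\ell\sqrt L)g_{M-1},\qquad u=L^{M-1}b .
\]
By \eqref{GR}, $\|g_{M-1}\|_\infty\ls\ell^{2M}$. Thus $L^kb$ is supported in $3B_R$ and is bounded by $C\ell^{2(M-k)}$. So the quasi-norm of $Lu$ in $H^p_{L,w}$ (if $p\le1$) or in $L^p_w$ (if $p>1$) is $\ls w(R)^{1/p}$. Since $|\nabla^2u|\le(\nabla^2u)^+$ almost everywhere, \T{p} will follow if we show that $u=v$ on $R\cap\Om$.

Let $\psi\in L^2(\Om)$ be supported in $R$. The functions $\psi_k=L^k\Phi(\ell\sqrt L)\psi$ lie in $\mathcal D(L)$ and vanish outside a compact subset of $\frac12B_R$. For $k\ge1$ we therefore have
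\[
\langle g_k,\psi_k\rangle=\langle\nabla g_k,\nabla\psi_{k-1}\rangle=\langle g_{k-1},\psi_{k-1}\rangle .
\]
Hence $\langle u,\psi\rangle=\langle g_0,\Phi(\ell\sqrt L)\psi\rangle$. Put $\Psi(z)=\Phi'(z)/z$. For $0<t\le\ell$,
\[
\frac d{dt}\langle g_0,\Phi(t\sqrt L)\psi\rangle=t\langle\nabla g_0,\nabla\Psi(t\sqrt L)\psi\rangle=0,
\]
because $g_0\in\Sol(\frac12B_R)$. Letting $t\to0$ gives $\langle u,\psi\rangle=\langle v,\psi\rangle$.

\smallskip
\textbf{Step 2: the estimate for atoms.} Assume \T{p} with $p\le1$. Let $L^kb$ be supported in $B=B(x_B,r)$ and bounded by $r^{2(M-k)}$ for $0\le k\le M$. Put $u=L^{M-1}b$ and $f=Lu$. We claim that
\begin{equation}\label{atomest}
\int_\Om\big((\nabla^2u)^+\big)^pw\,dx\ls w(B).
\end{equation}

Let $x\notin2B$ and $t<\delta(x)/2$. Then $\phi_t*\nabla^2u(x)=b*(-\Delta)^{M-1}\nabla^2\phi_t(x)$, and this vanishes unless $t\ge|x-x_B|/2$. So
\[
(\nabla^2u)^+(x)\ls(r/|x-x_B|)^{n+2M}.
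\]
Since $2Mp\ge n_w$, the integral over $\Om\setminus2B$ is $\ls w(B)$.

To treat $2B$, note that for every ball $B'$,
\begin{equation}\label{CZ}
|g|\le\chi_{B'}\quad\Longrightarrow\quad\int_{2B'}(\M Tg)^pw\,dx\ls w(B').
\end{equation}
This follows from H\"older's inequality and the $L^s_w$ bounds for large $s$. If $\delta(x_B)>4r$, then $u$ has compact support in $\Om$, so $\nabla^2u=Tf$ and \eqref{CZ} finishes the proof.

Now let $\delta(x_B)\le4r$. The set $2B\cap\Om_0$ is handled by Lemma \ref{lemdec} and \eqref{CZ}. If $W_Q$ meets $2B$, then $\ell(Q)<12r$ by \eqref{whit}. If $R$ meets $2B$ and $\ell(R)\ge r$, then $u\in V_R$, so $v_R=0$. Thus all cubes that contribute to \eqref{dec} on $2B$ lie in a fixed dilate $CB$. By the mean value property, on $W_Q\cap 2B$,
\[
(\nabla^2u)^+\ls\M T(f\chi_{B_Q})+1+\sum_{Q\subset R\subset CB}|\nabla^2v_R| .
\]
We have $\|v_R\|_R\ls1$. Subadditivity, \eqref{CZ} and \T{p} now bound the remaining integral by $C\sum_{R\subset CB}w(R)\ls w(B)$. This proves \eqref{atomest}.

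If $\Om$ is bounded, the last paragraph applies with $B\supset\Om$ to any $u\in\mathcal D(L)$ with $|Lu|\le1$. This covers the exceptional atoms.

\smallskip
\textbf{Step 3: sufficiency in (i).} Let $u\in\mathcal D(L)$, and decompose $Lu=\sum\lambda_ja_j$ by Theorem \ref{atomic}. If $g_i\to g$ in distributions on $\Om$, then $g^+\le\liminf g_i^+$. So Fatou's lemma applies to the quasi-norm of $H^p_{Mi,w}$.

If $\Om$ is bounded, then $\G$ is bounded on $L^2$, where we set $\G_N1=0$. Hence $u=\sum\lambda_j\G a_j$ in $L^2$, and Step 2 gives the result.

For a graph domain, write $a_j=L^Mb_j$ and $u_j=L^{M-1}b_j$. The function $(1-\Phi(t\sqrt\lambda))/\lambda$ is bounded on $(0,\infty)$, so
\[
u-\Phi(t\sqrt L)u=\sum_j\lambda_j\big(u_j-\Phi(t\sqrt L)u_j\big)\quad\text{in }L^2 .
\]
Let $a_j$ be associated with $B=B(x_B,r)$. Then $\Phi(t\sqrt L)a_j$ is a bounded multiple of an atom associated with $B'=B(x_B,r+t)$. This is clear for $t\le r$. For $t>r$ it follows from
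\[
\|L^k\Phi(t\sqrt L)b_j\|_\infty\ls t^{-2k}r^{2M}w(B)^{-1/p}\ls t^{2(M-k)}w(B')^{-1/p}.
\]
Step 2 gives $\|\nabla^2(u-\Phi(t\sqrt L)u)\|_{H^p_{Mi,w}}^p\ls\sum|\lambda_j|^p$, uniformly in $t$. Finally, $\Phi(t\sqrt L)u\to0$ in $L^2$ as $t\to\infty$, since $L$ is injective.

\smallskip
\textbf{Step 4: sufficiency in (ii) and (iii).} By Lemma \ref{lemdec} and \T{q},
\[
|\nabla^2u|\ls|Tf|+T_*f+\M f+\sum_{R\in\B}F_RK_R,
\]
with $K_R$ as in Lemma \ref{lemsum}. By that lemma and \eqref{sparse}, the sum has $L^p_w$ norm $\ls\|\M f\|_{L^p_w}$. This proves (ii).

For (iii), fix $1<p<q$ and $\lambda>0$. At a point where $\M f\le\lambda$, only cubes with $F_R\le\lambda$ contribute to the sum. Hence
\begin{align*}
w\Big\{\M f\le\lambda,\ \sum F_RK_R>\lambda\Big\}
&\ls\lambda^{-p}\sum_{F_R\le\lambda}F_R^p\,w(R)\\
&\ls\lambda^{-p}\int\min\{\M f,\lambda\}^pw\,dx\ls\lambda^{-1}\|f\|_{L^1_w}.
\end{align*}
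The last step uses the weak type $(1,1)$ of $\M$. Together with the weak type bounds for $T$, $T_*$ and $\M$, this proves (iii). \qed

\section{Regularity estimates for the Dirichlet and Neumann problems}

\subsection{The Dirichlet problem: reduction to one function}
In this subsection $L=L_D$, $0<p<\infty$ and $w\in A_\infty$. Put $c_R=\ell(R)^2/h_R$, so that $m(R)=c_R^p\,\nu(R)/w(R)$.

We recall the Carleson estimate and the boundary Harnack principle \cite{JK1}. On any fixed dilate of $B_R$ we have $h\ls h_R$, and $h\sim h_R$ at the points where $\delta\gtrsim\ell(R)$. There is $\alpha>0$ such that, for $v\in\Sol(B_R)$, the quotient $\rho=v/h$ satisfies
\begin{equation}\label{BHP}
|\rho(x)|\ls c_R\|v\|_R,\qquad|\rho(x)-\rho(y)|\ls c_R\|v\|_R\Big(\frac{|x-y|}{\ell(R)}\Big)^\alpha
\end{equation}
for $x,y\in\frac12B_R\cap\Om$.

We also need the following lower bound for a Green potential:
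\begin{equation}\label{lower}
\G_D\chi_{U_R}\gtrsim c_Rh\quad\text{on }R\cap\Om .
\end{equation}
Indeed, this potential is superharmonic, and it is $\gtrsim\ell(R)^2$ on $\frac12U_R$ by comparison with the solution in $U_R$. The weak Harnack inequality extends this bound to the points of $B_R$ with $\delta\gtrsim\ell(R)$. The remaining points are reached by the boundary Harnack principle, applied in balls of radius $\sim\ell(R)$ that miss $U_R$.

For a local solution $v$ and $\rho=v/h$, define
\[
E_R=c_R^{-1}\osc_{B_R\cap\Om}\rho,\qquad J_R=\Big(\frac{\nu(U_R)}{w(U_R)}\Big)^{1/p}.
\]

\begin{lem}\label{lemflat}
There is $C_0$ such that for every $k\ge2$ there is $C_k$ with the following property. If $v\in\Sol(B_R)$, $\rho$ is bounded, and $Q\in\B_k(R)$, then
\[
E_Q\le C_0E_R+C_kJ_R\osc_{B_R\cap\Om}\rho .
\]
\end{lem}

\begin{proof}
Put $\sigma_R=c_R\sup_{\frac12U_R}|\nabla^2h|$. Since $\nabla^2h$ is harmonic, its supremum on $\frac12U_R$ is controlled by its $L^s$ average on $U_R$ for every $s>0$. Taking $s$ so small that $w\in A_{p/s}$, we get $\sigma_R\ls c_RJ_R$. If $\sigma_R\ge\varepsilon$, it follows that
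\[
E_Q\le4^kE_R\ls4^k\varepsilon^{-1}J_R\osc_{B_R\cap\Om}\rho .
\]
It therefore suffices to prove the following claim. Fix $k$, and take sequences $R_i$, $Q_i$, $v_i$ as in the statement, with $E_{R_i}>0$ and $\sigma_{R_i}\to0$. Then, along a subsequence, $\limsup E_{Q_i}/E_{R_i}\le C$ with $C$ independent of $k$.

After a similarity, $B_{R_i}$ is the unit ball $\mathbb B$, and the domain is $\{x_n>\varphi_i(x')\}$ in a fixed coordinate cylinder $Z\supset2\mathbb B$. The $\varphi_i$ are uniformly Lipschitz and $\varphi_i(0)=0$. Let $h_i$ be the transformed function $h$, normalised by $\sup_{\mathbb B}h_i=1$. We may add a multiple of $h_i$ to $v_i$ and multiply by a constant, so we assume that $\rho_i=v_i/h_i$ has infimum $0$ and supremum $1$ in $\mathbb B$.

The zero extensions of $h_i$ and $v_i$ are locally uniformly H\"older continuous. Along a subsequence, $\varphi_i\to\varphi$, $h_i\to h_\infty$ in $Z$ and $v_i\to v_\infty$ in $\mathbb B$, all locally uniformly. We may also assume that the balls $U_{R_i}$ converge to a ball $U$.

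The function $h_\infty$ is positive and harmonic in the connected set $Z\cap\{x_n>\varphi\}$, and it vanishes on the graph of $\varphi$. Also $h_\infty\sim1$ on $U$, and $\nabla^2h_\infty=0$ on $\frac12U$. Hence $h_\infty$ is affine on that set, $|\nabla h_\infty|\sim1$, and the graph is flat. Thus $v_\infty$ is harmonic in a half-ball, is bounded by $1$, and vanishes on the flat part. By odd reflection, $v_\infty/h_\infty$ is Lipschitz in $\frac12\mathbb B$, with a constant independent of $k$.

The $\rho_i$ converge to $v_\infty/h_\infty$ on compact subsets of the open half-ball. By \eqref{BHP} they are uniformly H\"older continuous in $\frac12\mathbb B$ up to the boundary. The ball $B_{Q_i}\subset\frac13\mathbb B$ has radius $2^{-k}$ and is centred on the boundary. Consequently
\[
\limsup\ \osc_{B_{Q_i}}\rho_i\le C2^{-k},\qquad\limsup\ \sup_{B_{Q_i}}h_i\le C2^{-k},
\]
where both quantities are taken over the part of the ball inside the domain. So $\limsup E_{Q_i}/E_{R_i}\le4^k(C2^{-k})^2=C^2$.
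\end{proof}

Define $\mathcal Ev=\nabla^2v-(v/h)\nabla^2h$.

\begin{prop}\label{propD}
Suppose that $\sup_\B m<\infty$. Then there is $\gamma>0$ such that, for $R\in\B$, $v\in\Sol(B_R)$ and $j\ge0$,
\begin{equation}\label{err}
\sum_{Q\in\B_j(R)}\int_{W_Q}|\mathcal Ev|^pw\,dx\ls2^{-\gamma j}\|v\|_R^p\,w(R).
\end{equation}
Consequently, for every $0<p<\infty$, condition \T{p} is equivalent to $\sup_\B m<\infty$.
\end{prop}

\begin{proof}
Let $\|v\|_R\le1$. For $j\le1$, \eqref{err} follows from interior estimates and \eqref{BHP}. Let $j\ge2$, $Q\in\B_j(R)$ and $x\in W_Q$. The function $v-\rho(x)h$ is harmonic in $B(x,\delta(x))$, and it is bounded there by $\ell(Q)^2E_Q$. So $|\mathcal Ev(x)|\ls E_Q$, and it suffices to estimate
\[
e_j=\sum_{Q\in\B_j(R)}E_Q^p\,w(Q).
\]

First we note that
\begin{equation}\label{nuB}
c_R^p\,\nu(B_R)\ls w(R).
\end{equation}
To see this, cover $B_R\cap\Om$ by boundedly many dyadic cubes of side $\ell(R)$. On those in $\B$ use the hypothesis. On the others $\delta>\ell(R)$, so $|\nabla^2h|\ls c_R^{-1}$.

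For $P\in\B_j(R)$, \eqref{BHP} gives $\osc_{B_P\cap\Om}\rho\ls2^{-j\alpha}c_R$. Apply Lemma \ref{lemflat} to each such $P$. Using \eqref{thin}, the bounded overlap of the $U_P$, and \eqref{nuB}, we obtain
\begin{align*}
e_{j+k}&\le C2^{-k\kappa}e_j+C_k'\,2^{-j\alpha p}c_R^p\sum_{P\in\B_j(R)}\nu(U_P)\\
&\le C2^{-k\kappa}e_j+C_k''\,2^{-j\alpha p}w(R).
\end{align*}
Here $C$ does not depend on $k$. Fix $k$ with $C2^{-k\kappa}\le\frac12$. By \eqref{BHP}, $e_j\ls w(R)$ for $2\le j<k+2$. Iteration gives $e_j\ls2^{-\gamma j}w(R)$, which proves \eqref{err}.

Summing \eqref{err} over $j$ and using $|\rho|\ls c_R$ on $R\cap\Om$, we obtain \T{p}. Conversely, \T{p} for $v=h$ says that $\sup_\B m<\infty$.
\end{proof}

\subsection{Local estimates for both problems}
Let $\beta_R\le 2$ be the essential oscillation of $\nn$ on $B_R\cap\partial\Om$.

\begin{prop}\label{propC}
Let $\Om$ be as in Theorem \ref{thmC}. If $v\in\Sol(B_R)$, $\|v\|_R\le1$ and $x\in R\cap\Om$, then
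\begin{equation}\label{point}
|\nabla^2v(x)|\ls1+\sum_{j\ge0}\sum_{Q\in\B_j(R)}2^j\beta_Q\,\chi_Q(x).
\end{equation}
Hence, for $0<p<\infty$ and $w\in A_\infty$, condition \T{p} holds provided that
\begin{equation}\label{curv}
\sup_{R\in\B}\sum_{j\ge0}S_j(R)<\infty,\qquad S_j(R)=\frac1{w(R)}\sum_{Q\in\B_j(R)}(2^j\beta_Q)^p\,w(Q).
\end{equation}
\end{prop}

\begin{proof}
Rescale so that $\ell(R)=1$. Then $|\nabla v|\ls1$ on $\frac18B_R\cap\Om$. In the Dirichlet case this follows from the barrier given by the uniform exterior ball condition. In the Neumann case it follows from Caccioppoli's inequality and the theorem of Banerjee and Lewis \cite{BL}. For $\Om$ convex, $B$ centred on $\partial\Om$ and $v\in\Sol(4B)$, that theorem bounds $\sup_{B\cap\Om}|\nabla v|^2$ by the average of $|\nabla v|^2$ on $4B\cap\Om$, with a constant depending only on $n$ and $|B|/|B\cap\Om|$.

Choose coordinates in which a boundary point nearest to $x$ is the origin and $x=te_n$, where $t=\delta(x)$. Write $z^*=(z',-z_n)$. The exterior ball at $0$ is tangent to $B(x,t)$, so $B(x^*,t)\cap\Om=\emptyset$. For semiconvex domains we use here that $\ell_0$ is small. It follows that
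\[
|y-x|\sim|y-x^*|\sim t+|y|\qquad\text{for }y\in\partial\Om.
\]
We may assume that $v(0)=0$, so that $|v(y)|\ls|y|$.

Let $H(z,y)=\Gamma(z-y)\mp\Gamma(z^*-y)$, with the minus sign in the Dirichlet case. Take $\eta\in C_c^\infty(B(0,8\sqrt n))$ equal to $1$ on $B(0,6\sqrt n)$. Its support lies in $\frac18B_R$. The bounded divergence-free field $\nabla v$ has a bounded normal trace there. For $z$ near $x$, Green's formula reads
\[
v(z)=\int_{\partial\Om}\eta\,(H\,\partial_\nn v-v\,\partial_\nn H)\,d\sigma+\int_\Om(v\nabla_yH-H\nabla v)\cdot\nabla\eta\,dy .
\]
The Hessian of the last integral at $z=x$ is $O(1)$.

In the Dirichlet case only $H\partial_\nn v$ appears in the boundary integral. Since $H$ vanishes for $y_n=0$,
\[
|\nabla_z^2H(x,y)|\ls\frac{|y_n|}{(t+|y|)^{n+1}} .
\]
In the Neumann case only $v\,\partial_\nn H$ appears. Since $\partial_{y_n}H$ vanishes for $y_n=0$,
\[
|\nabla_z^2\partial_\nn H(x,y)|\ls\frac{|\nn(y)+e_n|}{(t+|y|)^{n+1}}+\frac{|y_n|}{(t+|y|)^{n+2}} .
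\]
Both bounds follow from the mean value theorem in $y_n$ when $|y_n|\le c(t+|y|)$, and from the size of the kernels otherwise.

Let $\beta(s)$ be the essential oscillation of $\nn$ on $B(0,s)\cap\partial\Om$. The boundary lies between two tangent balls at $0$, so it is differentiable there with normal $-e_n$. In a graph chart, the gradient at this point lies in the closed convex hull of the essential values of the gradient on any neighbourhood. Hence $|\nn(y)+e_n|+|y_n|/|y|\ls\beta(C|y|)$ for almost every $y$. In both cases we conclude that
\[
|\nabla^2v(x)|\ls1+\int_{\partial\Om\cap B(0,8\sqrt n)}\frac{\beta(C|y|)}{(t+|y|)^n}\,d\sigma(y)\ls1+\sum_{t\le2^{-i}\le1}2^i\beta(2C\,2^{-i}).
\]
For $2^{-i}\ge t$, the dyadic cube $Q\ni x$ of side $C'2^{-i}$ satisfies $B(0,2C\,2^{-i})\subset B_Q$, where $C'$ is a large fixed power of $2$. This cube is in $\B$ and is contained in $R$ as soon as $C'2^{-i}\le1$. The other values of $i$ contribute $O(1)$. This proves \eqref{point}.

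The last assertion follows from Lemma \ref{lemsum} with $K_Q=\chi_Q$.
\end{proof}

\begin{lem}\label{lempack}
If $\Om$ is as in Theorem \ref{thmC}, then $\sum_{Q\in\B_j(R)}\beta_Q\ls2^{j(n-2)}$.
\end{lem}

\begin{proof}
Work in a chart containing $B_R$, with graph function $\varphi$. Let $\psi=\varphi+C_1|x'|^2$ be convex, where $C_1=0$ for a convex domain, and put $\mu=\Delta\psi\ge0$. For a ball $B'\subset\mathbb R^{n-1}$ of radius $s$ we claim that
\begin{equation}\label{oscmu}
\osc_{B'}\nabla\psi\ls s^{2-n}\mu(5B').
\end{equation}
By mollification we may take $\psi$ smooth. After subtracting an affine function, $\psi\ge0$ and $\psi$ vanishes at the centre of $B'$. Convexity, subharmonicity and the divergence theorem then give
\[
\sup_{B'}|\nabla\psi|\ls\frac1s\sup_{2B'}\psi\ls\frac1s\fint_{\partial(4B')}\psi\ls\fint_{\partial(4B')}\partial_r\psi\ls s^{2-n}\mu(4B').
\]
This proves \eqref{oscmu}.

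Let $B_Q'$ be the projection of $B_Q$. Then $\beta_Q\ls\ell(Q)^{2-n}\mu(5B_Q')+C_1\ell(Q)$. For $Q\in\B_j(R)$, the balls $5B'_Q$ have bounded overlap and lie in a ball of radius $C\ell(R)$. That ball has $\mu$-measure $\ls\ell(R)^{n-2}$, because $\psi$ is Lipschitz. Summing over the $O(2^{j(n-1)})$ cubes gives the lemma.
\end{proof}

\begin{prop}\label{propL}
On every bounded Lipschitz domain and every graph domain, \T{p} holds for both problems if $0<p<1$ and $w\in RH_{(1/p)'}$.
\end{prop}

\begin{proof}
Rescale so that $\ell(R)=1$, and let $\|v\|_R\le1$. Put $I(g)=\int_{\frac12B_R\cap\Om}|\nabla g|^2$. By Caccioppoli's inequality, $I(v)\ls1$. We first show that
\begin{equation}\label{strip}
\int_{\frac14B_R\cap\Om\cap\{\delta<t\}}|\nabla v|^2\ls t .
\end{equation}
We may assume that $t$ is small. Work in a graph chart, and take $0\le\eta\in C_c^\infty(\frac12B_R)$ equal to $1$ on $\frac13B_R$. The map $X(x)=x+Ct\,\eta(x)e_n$ is a diffeomorphism with $DX=\mathrm{Id}+O(t)$ and $X(\Om)\subset\Om$. For a suitable $C$, the set $\Sigma=\Om\setminus X(\Om)$ contains the region of integration in \eqref{strip}.

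In the Neumann case, $v\circ X$ is a competitor for the minimiser $v$. Hence
\[
I(v)\le I(v\circ X)\le(1+O(t))\Big(I(v)-\int_\Sigma|\nabla v|^2\Big).
\]
In the Dirichlet case, $v\circ X^{-1}$ is a competitor that vanishes on $\Sigma$. By orthogonality,
\[
\int_\Sigma|\nabla v|^2\le I(v-v\circ X^{-1})=I(v\circ X^{-1})-I(v)\ls t .
\]
This proves \eqref{strip} in both cases.

For $j\ge3$ and $Q\in\B_j(R)$, put $g_Q^2=|Q|^{-1}\int_{B_Q\cap\Om}|\nabla v|^2$. Then $|\nabla^2v|\ls2^jg_Q$ on $W_Q$. By \eqref{strip}, \eqref{thin} and H\"older's inequality, $\sum_Qg_Q^\tau|Q|\ls2^{-j}$ for $0<\tau\le2$. Choose $s$ with $w\in RH_s$ and $ps'<1$. Then
\[
\sum_{Q\in\B_j(R)}(2^jg_Q)^pw(Q)\le2^{jp}\Big(\sum_Qg_Q^{ps'}|Q|\Big)^{1/s'}\Big(\int_Rw^s\Big)^{1/s}\ls2^{j(p-1/s')}w(R).
\]
This is summable in $j$. For $j\le2$ we have $|\nabla^2v|\ls1$ on $W_Q$ by interior estimates.
\end{proof}

\subsection{Proofs of the main results}

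\begin{proof}[Proof of Theorem \ref{thmD}]
Part (i) follows from Theorem \ref{thmT}(i) and Proposition \ref{propD}.

For (ii), consider the inequality
\begin{equation}\label{hardy}
\int\Big(\sum_{R\in\B}\lambda_Rc_R\chi_R\Big)^pd\nu\le C\sum_{R\in\B}\lambda_R^p\,w(R),\qquad\lambda_R\ge0 .
\end{equation}
Each of \eqref{hardy} and \eqref{tree} implies that $\sup_\B m<\infty$. By duality, \eqref{hardy} is equivalent to
\[
\sum_{R\in\B}m(R)^{p'-1}\nu(R)\Big(\fint_Rg\,d\nu\Big)^{p'}\le C\int g^{p'}d\nu,\qquad g\ge0 .
\]
By the dyadic Carleson embedding theorem, this is equivalent to \eqref{tree}; compare \cite{ARS}. It remains to show that boundedness is equivalent to \eqref{hardy}. By Theorem \ref{thmT}(ii) and Proposition \ref{propD}, we may assume that $\sup_\B m<\infty$ in both directions.

Let $u\in\mathcal D(L_D)$ and $f=L_Du\in L^p_w$. On $W_Q$, \eqref{dec} becomes
\begin{equation}\label{split}
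\nabla^2u=\nabla^2u_Q+\sum_{R\supset Q}\mathcal Ev_R+\Big(\sum_{R\supset Q}\frac{v_R}h\Big)\nabla^2h .
\end{equation}
The first term is controlled by \eqref{loc1}. For the second, group the cubes $R$ according to the value $2^j$ of $\ell(R)/\ell(Q)$. For each $j$ there is at most one such $R$ at each point. Minkowski's inequality, \eqref{err} and \eqref{sparse} therefore give
\begin{align*}
\Big\|\sum_R\chi_R\,|\mathcal Ev_R|\Big\|_{L^p_w(\Om)}
&\le\sum_{j\ge0}\Big(\sum_R\sum_{Q\in\B_j(R)}\int_{W_Q}|\mathcal Ev_R|^pw\Big)^{1/p}\\
&\ls\Big(\sum_RF_R^p\,w(R)\Big)^{1/p}\ls\|f\|_{L^p_w}.
\end{align*}

Assume \eqref{hardy}. By \eqref{BHP}, $|v_R|/h\ls F_Rc_R$ on $R\cap\Om$. So the third term in \eqref{split} also has norm $\ls\|f\|_{L^p_w}$. The set $\Om_0$ is covered by Lemma \ref{lemdec}. Thus $\nabla^2\G_D$ is bounded.

Conversely, assume that $\nabla^2\G_D$ is bounded. Then the third term in \eqref{split} has norm $\ls\|f\|_{L^p_w}$. On $W_Q$ this term equals $(u-u_Q)\nabla^2h/h$, and $|\nabla^2h|/h\ls\ell(Q)^{-2}$. By \eqref{loc1},
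\begin{equation}\label{HR}
\int_{\Om\setminus\Om_0}|u/h|^p\,d\nu\ls\|L_Du\|_{L^p_w}^p .
\end{equation}
Let $g=\sum\lambda_R\chi_{U_R}$ be a finite sum with $\lambda_R\ge0$. By bounded overlap, $\|g\|_{L^p_w}^p\ls\sum\lambda_R^pw(R)$. Apply \eqref{HR} to $u=\int_0^te^{-sL_D}g\,ds$, for which
\[
|L_Du|=|g-e^{-tL_D}g|\ls\M g .
\]
As $t\to\infty$, these functions increase to the Green potential of $g$. Monotone convergence and \eqref{lower} now give \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We show that $S_j(R)\ls2^{-\varepsilon j}$ for some $\varepsilon>0$, so that \eqref{curv} holds. When $p\ge1$, each of (a), (b) and (c) remains true for a slightly larger $p$. The positive assertions then follow from Proposition \ref{propC} and Theorem \ref{thmT}. The sums below run over $Q\in\B_j(R)$, and we use Lemma \ref{lempack} and $\beta_Q\le2$ throughout.

\smallskip
\textbf{Case (a).} Choose $s$ with $w\in RH_s$ and $1\le ps'<2$. Then
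\[
\sum\beta_Q^p\,w(Q)\le\Big(\sum\beta_Q^{ps'}|Q|\Big)^{1/s'}\Big(\int_Rw^s\Big)^{1/s}\ls2^{-2j/s'}w(R).
\]
Hence $S_j(R)\ls2^{j(p-2/s')}$.

\smallskip
\textbf{Case (b).} We have $\sum\beta_Qw(Q)\ls2^{j(n-2-d)}w(R)$. If $p\ge1$, this gives $S_j(R)\ls2^{j(p+n-2-d)}$. If $p<1$, H\"older's inequality and \eqref{thin} give
\[
S_j(R)\le\frac{2^{jp}}{w(R)}\Big(\sum\beta_Qw(Q)\Big)^p\Big(\sum w(Q)\Big)^{1-p}\ls2^{jp(n-1-d)-j\kappa(1-p)} .
\]

\smallskip
\textbf{Case (c).} The weight is in $A_1$, and $\fint_Qw\sim(\ell(Q)+\dist(Q,\Pi))^{-\theta}$. If $k=1$, then (b) holds with $d=n-\theta$.

Let $k\ge2$, and rescale so that $\ell(R)=1$. If $\dist(R,\Pi)\ge1$, then $w$ is comparable to a constant on $R$, and Case (a) for the constant weight applies. Otherwise $w(R)\sim1$. For $0\le i\le j$, the cubes $Q$ with $\ell(Q)+\dist(Q,\Pi)\sim2^{-i}$ lie in $O(2^{i(n-k)})$ cubes $P\in\B_i(R)$. Applying Case (a) for the constant weight in each such $P$, we get
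\[
S_j(R)\ls\sum_{i=0}^j2^{i(n-k)}\,2^{i\theta}\,2^{ip}\,2^{-in}\,2^{-\varepsilon(j-i)}=\sum_{i=0}^j2^{-i(k-p-\theta)}2^{-\varepsilon(j-i)} .
\]
This decays geometrically in $j$, because $\theta<k-p$.

\smallskip
\textbf{Sharpness.} Let $\zeta=x_1+ix_2$ and $1<\lambda<2$. Let $\Om$ be the convex wedge $\{0<\arg\zeta<\pi/\lambda\}$, or its intersection with a ball centred at $0$. Near $0$, the functions $v=\operatorname{Im}\zeta^\lambda$ and $v=\operatorname{Re}\zeta^\lambda$ are local Dirichlet and Neumann solutions, respectively. Both satisfy $|\nabla^2v|\sim|\zeta|^{\lambda-2}$.

Take $\Pi=\{x_1=\dots=x_k=0\}$ if $k\ge2$, and $\Pi=\{x_2=0\}$ if $k=1$. Let $w=\dist(\cdot,\Pi)^{-\theta}$ with $\max\{k,2\}-p<\theta<k$. For $\lambda$ close to $1$ we have $\theta+(2-\lambda)p\ge\max\{k,2\}$. By homogeneity, $|\nabla^2v|^pw$ is then not integrable near $0$. So \T{p} fails, and by Theorem \ref{thmT} so does boundedness.

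This proves the sharpness of (c). For (a) and (b), take $k=2$ and $\theta$ slightly larger than $2-p$. The weight then belongs to $RH_s$ for all $s<2/\theta$, and it satisfies the inequality in (b) with $d=n-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
Boundedness follows from Proposition \ref{propL} and Theorem \ref{thmT}(i).

For sharpness, consider the map $\zeta\mapsto\zeta+\frac12e^{i\zeta}$ on the upper half-plane. Its derivative has real part at least $\frac12$, so it is conformal. Its image is the region $D$ above the periodic Lipschitz graph $\{(s+\frac12\cos s,\frac12\sin s):s\in\mathbb R\}$. The inverse map $F$ satisfies $|F(z)-z|\le\frac12$, and $F''$ is $2\pi$-periodic and not identically zero.

On $\Om=D\times\mathbb R^{n-2}$, the functions $v=\operatorname{Im}F$ and $v=\operatorname{Re}F$ are Dirichlet and Neumann solutions, respectively. Given $1<s<(1/p)'$, choose $\theta$ with $1-p<\theta<1/s$, and put $w=|x_2|^{-\theta}\in A_1\cap RH_s$. For $R=[0,\ell)^n$ with $\ell$ a large power of $2$,
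\[
\int_{R\cap\Om}|\nabla^2v|^pw\,dx\gtrsim\ell^{n-1},\qquad\|v\|_R^p\,w(R)\ls\ell^{n-\theta-p}.
\]
Since $\theta+p>1$, condition \T{p} fails. By Theorem \ref{thmT}(i), $\nabla^2\G$ is not bounded.
\end{proof}

\end{document}
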